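\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newcommand{\eps}{\varepsilon}
\newcommand{\N}{\mathbb N}
\newcommand{\Sip}{\Sigma^+}
\DeclareMathOperator{\dist}{dist}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Unconditional sums of narrow operators]
{A short proof of the Kadets--Kalton--Werner theorem on
unconditional sums of narrow operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kadets, Kalton and Werner showed that the class of hereditarily narrow
operators from $L_1$ into a Banach space is closed under pointwise
unconditional summation. We give a short proof in which the passage from
finite to infinite sums rests on the boundedness of one set and on the
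parallelogram law.
\end{abstract}

\maketitle

\section{Introduction}

No Banach space with an unconditional basis contains an isomorphic copy
of $L_1[0,1]$. This classical result of Pe{\l}czy\'nski \cite{Pel} has an
operator version \cite{KadShv}: a pointwise unconditional sum of compact
operators on $L_1[0,1]$ is never an isomorphic embedding. Kadets, Kalton
and Werner \cite{KKW} explained both facts by finding a property that
compact operators have, embeddings lack, and unconditional sums inherit.
The purpose of this note is to give a simpler proof of their theorem.

The property derives from a notion due to Plichko and Popov \cite{PliPop}.
Throughout, $L_1=L_1(\Omega,\Sigma,\mu)$ for a nonatomic probability
measure $\mu$, and $\Sip=\{A\in\Sigma\colon \mu(A)>0\}$.

\begin{definition}
A \emph{sign on} $A\in\Sip$ is a measurable function $h$ with
$|h|=\chi_A$ and $\int h\,d\mu=0$. An operator $T\colon L_1\to X$ is
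\emph{PP-narrow} if
\[
\inf\{\|Th\|\colon h\text{ is a sign on }A\}=0
\qquad\text{for all }A\in\Sip .
\]
\end{definition}

We follow the terminology of \cite{KKW}; in the monograph \cite{PopRan}
such operators are simply called narrow. An operator is HPP-narrow if it
stays PP-narrow on all nonatomic sub-$\sigma$-algebras
(Definition~\ref{hpp}). The main result of \cite{KKW}, Theorem~4.3 there,
says that for every Banach space $X$ a pointwise unconditional sum of
HPP-narrow operators from $L_1$ to $X$ is HPP-narrow. For $X=L_1$, the
corresponding statement about PP-narrow operators had been proved by
Shvidkoy in his thesis (see \cite{KKW}) and by Kadets and Popov
\cite{KadPop}.

The proof in \cite{KKW} is the only one for general $X$ that we know of.
After dealing with finite sums it takes three further steps. First, the
operator is factored through a space of unconditionally summable
sequences, and an infinite gliding hump construction yields a Haar-like
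system whose image is a small perturbation of an unconditional basic
sequence. Second, averaging over the branches of the dyadic tree gives an
upper $c_0$-estimate for that sequence. Third, a stopped martingale is
shown to converge to a sign with small Haar coefficients. These are
Lemmas 3.1, 4.1 and 4.2 of \cite{KKW}.

We keep the argument for finite sums, which is given in full in
Section~2, and dispense with those three lemmas. In Section~3 we show
that $T$ is PP-narrow as soon as one can always step from $x$ to
$x\pm Th$, with $h$ a sign on a prescribed set, without leaving some
bounded set. In Section~4 we write down such a set for an unconditional
sum, and the theorem follows (Theorem~\ref{main}). Neither of these two
steps involves a recursive construction, an auxiliary space or a basic
sequence.

Several ideas in them are borrowed. Moving towards a sign in increments
of size $1/m$ comes from \cite[Lemma~4.2]{KKW}; stopping arguments of
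this kind go back to Kadets and Schechtman \cite{KadSch}. The choice of
$h$ and $K$ in Proposition~\ref{series} is a single step of the usual
gliding hump. Finally, Mykhaylyuk, Popov and Randrianantoanina
\cite[proof of Theorem~A]{MPR} found a function close to a sign by nearly
maximising a norm over bounded functions with small image; their setting
is that of gentle-narrow operators on $L_p$, $1<p\le2$ (see also
\cite[Theorem~C]{MPRS}). Our contribution is the criterion of Section~3
together with the choice of the set to which it is applied.

Banach spaces are real, and operators are linear and bounded.

\section{Finite sums of hereditarily PP-narrow operators}

The definition and the proposition of this section are taken from
\cite[Section~2]{KKW}, as is the idea of the proof.

\begin{definition}\label{hpp}
We call $T\colon L_1\to X$ \emph{hereditarily PP-narrow}, or
\emph{HPP-narrow}, if it is PP-narrow on $L_1(A,\Sigma_1,\mu)$ whenever
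$A\in\Sip$ and $\Sigma_1\subset\Sigma$ is a nonatomic $\sigma$-algebra
on~$A$.
\end{definition}

\begin{prop}\label{finite}
If $U\colon L_1\to X$ is PP-narrow and $V\colon L_1\to X$ is HPP-narrow,
then their sum is PP-narrow.
\end{prop}

\begin{proof}
Fix $A\in\Sip$ and $\eps>0$. Starting from $A_1=A$, choose for
$j=1,2,\dots$ a sign $h_j$ on $A_j$ with $\|Uh_j\|\le2^{-j}\eps$, and put
\[
A_{2j}=\{h_j=1\},\qquad A_{2j+1}=\{h_j=-1\}.
\]
For each $k$ the sets $A_j$ with $2^k\le j<2^{k+1}$ split $A$ into $2^k$
parts of equal measure, so the $\sigma$-algebra $\Sigma_1$ on $A$
generated by all the $A_j$ is nonatomic. Hence there is a
$\Sigma_1$-measurable sign $h$ on $A$ with $\|Vh\|\le\eps$.

The functions $\chi_A,h_1,h_2,\dots$ are orthogonal and their span
contains every $\chi_{A_j}$, so they form an orthogonal basis of
$L_2(A,\Sigma_1,\mu)$. As $h$ has mean zero, $h=\sum_ja_jh_j$ in $L_2$,
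and hence in $L_1$, where $a_j=\mu(A_j)^{-1}\int hh_j\,d\mu\in[-1,1]$.
Thus $\|Uh\|\le\eps$ and $\|(U+V)h\|\le2\eps$.
\end{proof}

\section{A criterion for PP-narrowness}

If $T$ is PP-narrow, the open unit ball of $X$ has the property required
of $G$ in the next lemma. The point is that, conversely, a bounded set of
any size will do.

\begin{lemma}\label{criterion}
Let $T\colon L_1\to X$ be an operator. Suppose that there is a bounded set
$G\subset X$ containing $0$ with the following property: for all $x\in G$
and $B\in\Sip$ there is a sign $h$ on $B$ such that both $x+Th$ and $x-Th$
belong to $G$. Then $T$ is PP-narrow.
\end{lemma}

\begin{proof}
Fix $A\in\Sip$ and $m\in\N$. Let $F$ be the set of all integer-valued
$f\in L_1$ with
\[
|f|\le m\chi_A,\qquad \int f\,d\mu=0,\qquad Tf\in G .
\]
Then $0\in F$, and $\lambda=\sup_{f\in F}\int f^2\,d\mu$ is at most $m^2$.
Pick $f\in F$ with $\int f^2\,d\mu>\lambda-1/m$, and let
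$B=A\cap\{|f|<m\}$.

We claim that $\mu(B)<1/m$. If $\mu(B)>0$, take a sign $h$ on $B$ with
$Tf\pm Th\in G$. Since $|f|\le m-1$ on $B$, both $f+h$ and $f-h$ lie
in~$F$. Therefore
\[
\lambda\ge\int\frac{(f+h)^2+(f-h)^2}{2}\,d\mu
=\int f^2\,d\mu+\mu(B)>\lambda-\frac1m+\mu(B),
\]
which proves the claim.

Since $|f/m|\le1$ and $\mu$ is nonatomic, we can redefine $f/m$ on $B$ so
that it takes only the values $\pm1$ there and keeps its integral: use
the value $1$ on a subset of $B$ of measure $\frac12\int_B(1+f/m)\,d\mu$.
The resulting function $s$ is a sign on $A$, and
$\|s-f/m\|_1\le2\mu(B)<2/m$. Hence
\[
\|Ts\|\le\frac1m\Bigl(\sup_{x\in G}\|x\|+2\|T\|\Bigr),
\]
and the right-hand side tends to $0$ as $m\to\infty$.
\end{proof}

\section{Unconditional sums of operators on $L_1$}

We now apply the criterion to a series. At this stage the hereditary
property plays no role.

\begin{prop}\label{series}
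Let $T_n\colon L_1\to X$ be operators such that $\sum_{n=1}^\infty T_n$
converges pointwise unconditionally to $T$. If every partial sum
$S_N=T_1+\dots+T_N$ is PP-narrow, then so is $T$.
\end{prop}

\begin{proof}
For each $f\in L_1$ the finite subsums of $\sum_nT_nf$ form a bounded set,
so the uniform boundedness principle gives
\begin{equation}\label{M}
M=\sup\biggl\{\Bigl\|\sum_{n=1}^Na_nT_n\Bigr\|\colon
N\in\N,\ a_n\in\{-1,0,1\}\biggr\}<\infty .
\end{equation}
Let $D$ be the set of all finite sums $\sum_{n=1}^NT_ng_n$, where
$N\in\N$ and the $g_n$ are measurable functions with values in
$\{-1,0,1\}$. We check that
\[
G=\{x\in X\colon\dist(x,D)<1\}
\]
satisfies the assumptions of Lemma~\ref{criterion}. Clearly $0\in G$.

Given $g_1,\dots,g_N$ as above, split $\Omega$ into finitely many
measurable sets $C_i$ such that each $g_n$ has a constant value $a_{n,i}$
on $C_i$. Then
\begin{equation}\label{bounded}
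\Bigl\|\sum_{n=1}^NT_ng_n\Bigr\|
=\Bigl\|\sum_i\Bigl(\sum_{n=1}^Na_{n,i}T_n\Bigr)\chi_{C_i}\Bigr\|
\le\sum_iM\mu(C_i)=M .
\end{equation}
So $D$ is bounded, and hence so is $G$.

Now let $x\in G$ and $B\in\Sip$. There are $y=\sum_{n=1}^NT_ng_n\in D$ and
$\eta>0$ with $\|x-y\|<1-2\eta$. Choose a sign $h$ on $B$ with
$\|S_Nh\|\le\eta$, and then $K>N$ with $\|Th-S_Kh\|\le\eta$. The two
vectors
\[
y_\pm=y\pm(S_K-S_N)h=\sum_{n=1}^NT_ng_n+\sum_{n=N+1}^KT_n(\pm h)
\]
belong to $D$, and
\[
\|x\pm Th-y_\pm\|\le\|x-y\|+\|S_Nh\|+\|Th-S_Kh\|<1 .
\]
Thus $x\pm Th\in G$, as required.
\end{proof}

Unconditional convergence was needed only to obtain \eqref{M}, so the
proposition holds for every pointwise convergent series with $M<\infty$.
The geometry of $L_1$ enters in \eqref{bounded}, which is an elementary
instance of Grothendieck's identity
$L_1(\mu,Z)=L_1\mathbin{\widehat\otimes_\pi}Z$ with $Z=\ell_\infty^N$.

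The theorem of Kadets, Kalton and Werner now follows at once.

\begin{thm}\label{main}
Let $X$ be a Banach space. If a series $\sum_{n=1}^\infty T_n$ of
HPP-narrow operators from $L_1$ to $X$ converges pointwise
unconditionally, then its sum $T$ is HPP-narrow.
\end{thm}

\begin{proof}
By Proposition~\ref{finite} and induction all partial sums are PP-narrow,
so $T$ is PP-narrow by Proposition~\ref{series}. Now let $A\in\Sip$ and
let $\Sigma_1\subset\Sigma$ be a nonatomic $\sigma$-algebra on $A$. The
restrictions of the $T_n$ to $L_1(A,\Sigma_1,\mu)$ are again HPP-narrow,
and normalising the measure does not change the signs. So the same
argument, applied on $(A,\Sigma_1,\mu/\mu(A))$, shows that $T$ is
PP-narrow on $L_1(A,\Sigma_1,\mu)$.
\end{proof}

For completeness we derive the two consequences recorded in \cite{KKW}.

\begin{cor}\label{iterate}
Every operator obtained from compact operators $L_1\to X$ by repeatedly
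forming pointwise unconditional sums is HPP-narrow. In particular, it is
not an isomorphic embedding.
\end{cor}

\begin{proof}
A Rademacher sequence on $A\in\Sip$ is a weakly null sequence of signs,
and a compact operator maps it to a norm null sequence. This applies to
every nonatomic sub-$\sigma$-algebra, so compact operators are HPP-narrow,
and Theorem~\ref{main} gives the first assertion. The second holds because
signs on $\Omega$ have norm~$1$.
\end{proof}

The last statement, which contains Pe{\l}czy\'nski's theorem, is
attributed in \cite{KKW} to unpublished work of Rosenthal.

\begin{cor}
If $X$ has an unconditional basis, then all operators $T\colon L_1\to X$
are HPP-narrow. In particular, none of them is bounded below on signs, so
$L_1$ does not sign-embed into $X$.
\end{cor}

\begin{proof}
Let $(e_n)$ be the basis and $(e_n^*)$ its coefficient functionals. Apply
Corollary~\ref{iterate} to the expansion $Tf=\sum_ne_n^*(Tf)e_n$.
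\end{proof}

Here the partial sums have finite rank and are therefore PP-narrow. So
the statement about sign-embeddings does not even need Section~2.

\section{Questions}

(1) Is there a counterpart of Lemma~\ref{criterion} for the narrow
operators of \cite{KSW} on spaces with the Daugavet property? It might
bear on Questions (4) and (5) of \cite{KKW}.

(2) The proof of Lemma~\ref{criterion} works on $L_p$ for all
$1\le p<\infty$, whereas Theorem~\ref{main} fails on $L_p[0,1]$ for
$1<p<\infty$ because the Haar basis is unconditional. Does the theorem
hold on some separable rearrangement invariant space on $[0,1]$ that
differs from $L_1$ as a set?

\begin{thebibliography}{99}

\bibitem{KKW}
V.~Kadets, N.~Kalton and D.~Werner,
\emph{Unconditionally convergent series of operators and narrow operators
on $L_1$}, Bull. London Math. Soc. \textbf{37} (2005), 265--274.
Statement numbers refer to arXiv:math/0311324.

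\bibitem{KadPop}
V.~M.~Kadets and M.~M.~Popov,
\emph{Some stability theorems on narrow operators acting in $L_1$ and
$C(K)$}, Mat. Fiz. Anal. Geom. \textbf{10} (2003), 49--60.

\bibitem{KadSch}
V.~M.~Kadets and G.~Schechtman,
\emph{The Lyapunov theorem for $\ell_p$-valued measures},
St. Petersburg Math. J. \textbf{4} (1993), 961--966.

\bibitem{KadShv}
V.~M.~Kadets and R.~V.~Shvidkoy,
\emph{The Daugavet property for pairs of Banach spaces},
Mat. Fiz. Anal. Geom. \textbf{6} (1999), 253--263.

\bibitem{KSW}
V.~M.~Kadets, R.~V.~Shvidkoy and D.~Werner,
\emph{Narrow operators and rich subspaces of Banach spaces with the
Daugavet property}, Studia Math. \textbf{147} (2001), 269--298.

\bibitem{MPR}
V.~Mykhaylyuk, M.~Popov and B.~Randrianantoanina,
\emph{On Enflo and narrow operators acting on $L_p$},
preprint (2012), arXiv:1201.4041.

\bibitem{MPRS}
V.~Mykhaylyuk, M.~Popov, B.~Randrianantoanina and G.~Schechtman,
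\emph{Narrow and $\ell_2$-strictly singular operators from $L_p$},
Israel J. Math. \textbf{203} (2014), 81--108.

\bibitem{Pel}
A.~Pe{\l}czy\'nski,
\emph{On the impossibility of embedding of the space $L$ in certain Banach
spaces}, Colloq. Math. \textbf{8} (1961), 199--203.

\bibitem{PliPop}
A.~M.~Plichko and M.~M.~Popov,
\emph{Symmetric function spaces on atomless probability spaces},
Dissertationes Math. \textbf{306} (1990), 1--85.

\bibitem{PopRan}
M.~Popov and B.~Randrianantoanina,
\emph{Narrow Operators on Function Spaces and Vector Lattices},
De Gruyter Studies in Mathematics 45, de Gruyter, Berlin, 2013.

\end{thebibliography}

\end{document}
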